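\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Non-parametric constraints on the dark matter equation of state using a spectral sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent Gaussian Process analysis of $H(z)$ data reported a negative and possibly evolving dark matter equation of state, $\omega_{dm}\approx-0.07$. Expansion data alone cannot separate such a signal from dark energy. Structure growth can, but existing limits fix either the form of the pressure or the sign of the squared sound speed $c_s^2$. Here both restrictions are removed. For arbitrary $c_s^2(z)$ and arbitrary smooth dark energy, the linear sub-horizon growth factor $T$ is shown to have only real zeros in $k^2$. Between its zeros, $|T|/(1+\sigma k^2)$ is log-concave in $k^2$, where $\sigma$ measures the whole sound speed history and vanishes only if $c_s^2\equiv0$. This gives a sharp inequality involving three scales at one epoch. Suppose that the linear spectrum at $z=0.2$ keeps the cold dark matter shape within a factor of two for $0.02\le k\le0.2\,h\,{\rm Mpc}^{-1}$. Under mild background bounds, every barotropic model then has a root mean square of $\omega_{dm}/(1+\omega_{dm})$ below $4.2\times10^{-4}$ over $0.43\le z\le1.86$, once a constant vacuum term is assigned to dark energy. With baryons, under a stated condition on their distribution, the limit is $1.4\times10^{-3}$. Non-adiabatic models with $c_s^2=0$ are not constrained.
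\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The disagreement between the CMB \cite{Planck} and local \cite{Riess} values of $H_0$ has led to a re-examination of each ingredient of the $\Lambda$CDM model. One of these is the assumption that dark matter has no pressure.

Following a Bayesian Machine Learning study \cite{EGK}, Khurshudyan and Elizalde \cite{KE} applied a Gaussian Process (GP) to forty $H(z)$ points. They considered $\omega_{dm}=\omega_0$, $\omega_0+\omega_1z$ and $\omega_0+\omega_1z/(1+z)$, and found $\omega_0$ between $-0.088$ and $-0.022$, with errors of $0.011$ or more. A later GP reconstruction with DESI data treated the fluids as barotropic and fixed dark energy to a cosmological constant. It found mild excursions of $\omega_{dm}(z)$ of both signs \cite{Abedin}. Fits with parametrized dark energy and zero dark matter sound speed now reach errors of about $4\times10^{-4}$ on a constant $\omega_{dm}$ \cite{JS}.

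There is a known obstacle to making such results independent of dark energy. With $8\pi G=c=1$, the choice
\begin{equation}
\rho_{de}=3H^2-\rho_{dm}
\end{equation}
reproduces a given $H(z)$ for every $\omega_{dm}(z)$. This is the dark degeneracy \cite{Kunz}. When dark energy is free, the information has to come from perturbations.

Perturbations are very sensitive to pressure. They limit a constant adiabatic $\omega_{dm}$, or a constant $c_s^2$, at the $10^{-6}$ level \cite{Muller,KNS}, and they exclude nearly all generalized Chaplygin gases \cite{Sandvik}. Histories with eight or nine redshift bins have also been constrained, assuming $c_s^2=0$ \cite{Kopp} or $c_s^2\ge0$ \cite{Ilic}. None of these analyses covers a free function of either sign, which is what a GP reconstructs. Positive $c_s^2$ suppresses power and negative $c_s^2$ enhances it, so a large pressure might be hidden by cancellation between epochs.

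We show that this cannot happen. The effect of order $k^2$ can be cancelled, but a positive quadratic functional of $c_s^2$ remains. We bound it, without expanding in $k$ or $c_s^2$, by the shape of the spectrum at a single epoch. We then convert the bound into a limit on an arbitrary barotropic $\omega_{dm}(z)$.

The mathematical tools have a long history. Writing a solution as a determinant goes back to \cite{JP,GY}, and the log-concavity of functions with real zeros goes back to Laguerre. Trace formulas for strings with masses of either sign are given in \cite{EK}. The use of the quadratic term of a determinant to control a rough potential is taken from \cite{KVZ}. To our knowledge, the three-scale inequality and the resulting dark matter bounds are new.

Section~\ref{sec:sum} derives the sum rule and the sharp inequality. Section~\ref{sec:mod} applies them to three classes of models and evaluates the limits. Section~\ref{sec:dis} discusses their scope.

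\section{Spectral sum rule}\label{sec:sum}

Let $N=\ln a$ and let a prime denote $d/dN$. Dark matter is a conserved fluid with density $\rho$, pressure $P$, no shear stress, and $\rho+P>0$. Its rest-frame squared sound speed $c_s^2(N)$ is any continuous real function. The function $H(N)>0$ is continuously differentiable and otherwise arbitrary, and dark energy does not cluster. As in \cite{KE}, all matter is placed in one fluid. Baryons are separated in Sec.~\ref{sec:bar}. We define
\begin{equation}
\mu=a^3(\rho+P),\qquad \Omega=\frac{\rho+P}{3H^2}.
\end{equation}

Well inside the horizon, the linear fluid equations \cite{Hu} are
\begin{align}
aH\left[(a^3\delta\rho)'+3c_s^2a^3\delta\rho\right]&=-\mu\theta,\label{eq:cont}\\
aH\left[\theta'+(1-3c_s^2)\theta\right]&=k^2\left(c_s^2a^3\delta\rho/\mu+\Psi\right),\label{eq:euler}\\
k^2\Psi&=-\tfrac12a^2\delta\rho,\label{eq:pois}
\end{align}
where $\theta$ is the velocity divergence and $\Psi$ is the potential. We need these equations only on the scales that are observed, and no further approximation is made.

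Let $g>0$ solve $g'=-3c_s^2g$, and put $\delta=a^3\delta\rho/g$ and $m=g^2/\mu$. Equation~(\ref{eq:cont}) gives $ag\theta=-a^2Hm\delta'$. The left side of Eq.~(\ref{eq:euler}) equals $(H/g)(ag\theta)'$. Hence, with $\lambda=k^2$,
\begin{equation}\label{eq:SL}
(p\delta')'=(q-\lambda W)\delta,\qquad p=a^2Hm,\quad q=\tfrac32\Omega p,\quad W=\frac{mc_s^2}{H}.
\end{equation}
We start at any epoch $N_i$ with $\delta=1$ and $\delta'=f_i$, where $f_i\ge0$ does not depend on $k$. The growth factor at the observation epoch $N_0$ is $T(\lambda)=\delta(N_0)$. The ratio $F(k)$ of the final to the initial power spectrum is a constant times $T^2$.

Let $D$ be the solution for $\lambda=0$. It is positive because $q,f_i\ge0$. Define
\begin{equation}\label{eq:sigma}
X(N)=\int_N^{N_0}\frac{dt}{pD^2},\qquad M(N)=\int_{N_i}^NWD^2\,dt,\qquad
\sigma^2=2\int_{N_i}^{N_0}\frac{XM^2}{pD^2}\,dN .
\end{equation}
Note that $\sigma=0$ only if $M\equiv0$, that is, only if $c_s^2\equiv0$.

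\medskip\noindent\textbf{Result 1.} \emph{There are real numbers $\kappa_n$ with $\sum|\kappa_n|<\infty$ such that}
\begin{equation}\label{eq:prod}
T(\lambda)=T(0)\prod_n(1-\lambda\kappa_n),\qquad \sum_n\kappa_n^2=\sigma^2 .
\end{equation}
\emph{On every interval of $\lambda\ge0$ where $T\neq0$, the function $\ln|T(\lambda)|-\ln(1+\sigma\lambda)$ is concave.}
\medskip

To prove this, consider the Sobolev space of functions with square-integrable derivative on $[N_i,N_0]$ that vanish at $N_0$, with inner product
\begin{equation}
Q(\phi,\psi)=\int(p\phi'\psi'+q\phi\psi)\,dN+f_i\,(p\phi\psi)(N_i).
\end{equation}
Its Green function is $G(s,t)=D(s)D(t)X(\max(s,t))$. The operator $K$ defined by $Q(\phi,K\psi)=\int W\phi\psi$ is compact and self-adjoint, whatever the sign of $W$. Let $\phi_n$ be a $Q$-orthonormal eigenbasis, with real eigenvalues $\kappa_n$. Then
\begin{equation}
\int W\phi_n\phi_l=\kappa_n\delta_{nl},\qquad G(s,t)=\sum_n\phi_n(s)\phi_n(t).
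\end{equation}
It follows that $\sum|\kappa_n|\le\int|W(t)|G(t,t)\,dt<\infty$, and that
\begin{equation}
\sum_n\kappa_n^2=\iint W(s)W(t)G(s,t)^2\,ds\,dt=\int X^2\,(M^2)'\,dN=\sigma^2 .
\end{equation}
The last step is an integration by parts, using $M(N_i)=X(N_0)=0$.

For small real $\lambda$, the solution $\delta$ and the form $Q(\phi,\psi)-\lambda\int W\phi\psi$ are both positive. The Green function of this form has the diagonal
\begin{equation}
G_\lambda(t,t)=\delta(t)^2\int_t^{N_0}\frac{dN}{p\delta^2}=\sum_n\frac{\phi_n(t)^2}{1-\lambda\kappa_n}.
\end{equation}
Differentiating Eq.~(\ref{eq:SL}) in $\lambda$ gives $[p\delta^2(\partial_\lambda\ln\delta)']'=-W\delta^2$, with zero initial data. Two integrations yield
\begin{equation}\label{eq:dlog}
\partial_\lambda\ln T=-\int W(t)G_\lambda(t,t)\,dt=-\sum_n\frac{\kappa_n}{1-\lambda\kappa_n}.
\end{equation}
This proves the product formula for small $\lambda$. Both of its sides are entire functions, so it holds for all $\lambda$. Finally, $|\kappa_n|\le\sigma$, so for $\lambda\ge0$
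\begin{equation}\label{eq:conc}
-\partial_\lambda^2\ln|T|=\sum_n\frac{\kappa_n^2}{(1-\lambda\kappa_n)^2}\ge\frac{\sigma^2}{(1+\sigma\lambda)^2}=-\partial_\lambda^2\ln(1+\sigma\lambda).
\end{equation}
This completes the proof.

At small $k$ the result reads
\begin{equation}
\ln\frac{T}{T(0)}=-k^2\int W(t)G(t,t)\,dt-\frac{\sigma^2k^4}{2}+O(k^6).
\end{equation}
The first term can be tuned to zero with a sound speed that changes sign. The second cannot. Moreover, Eq.~(\ref{eq:conc}) shows that \emph{if $T$ is constant on any interval of $k$, then $c_s^2\equiv0$ throughout $[N_i,N_0]$.}

For a quantitative version, take $k_0<k_2$ and $k_1^2=(k_0^2+k_2^2)/2$. Suppose that $T$ has no zero between $k_0$ and $k_2$, and that
\begin{equation}\label{eq:R}
\frac{F(k_1)}{\sqrt{F(k_0)F(k_2)}}\le R .
\end{equation}
The overall amplitude and any linear bias cancel in this ratio. With $x=(1+\sigma k_2^2)/(1+\sigma k_0^2)$, concavity gives $(1+x)^2/(4x)\le R$. Therefore
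\begin{equation}\label{eq:main}
\boxed{\ \sigma\le\frac{x_R-1}{k_2^2-x_Rk_0^2},\qquad x_R=2R-1+2\sqrt{R^2-R},\ }
\end{equation}
provided the denominator is positive.

This inequality is sharp, even among barotropic fluids. These have $c_s^2=P'/\rho'$, so that $\mu'=a^3P'=-3c_s^2\mu$. We may then take
\begin{equation}\label{eq:baro}
g=m=\mu,\qquad W=-\frac{\mu'}{3H}.
\end{equation}
Let $\mu$ be constant except for a rise $\Delta\mu$ in a thin layer at $N_*$. As the layer shrinks, $W$ tends to a negative point mass and $K$ has the single nonzero eigenvalue $-\sigma$, where $\sigma=\Delta\mu\,G(N_*,N_*)/(3H(N_*))$. Then $T=T(0)(1+\sigma\lambda)$, which gives equality in Eqs.~(\ref{eq:conc}) and (\ref{eq:main}).

\section{Models and Results}\label{sec:mod}

The quantity $\sigma$ still involves the unknown background. We now replace it by explicit averages over a window of length $L$ inside $[N_i,N_0]$, with coordinate $s=N-N_{\rm start}\in[0,L]$. On the window we assume only
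\begin{equation}\label{eq:bg}
|H'/H|\le3,\qquad\Omega\le2,\qquad aH\le\mathcal H ,
\end{equation}
for a constant $\mathcal H$. The first two conditions hold whenever the total equation of state lies in $[-3,1]$, $P\le\rho$, and the other densities are non-negative. Phantom dark energy and phantom crossing are allowed. Averages and variances refer to the probability density $6s(L-s)/L^3$, unless stated otherwise.

\subsection{Model with arbitrary $c_s^2(z)$}

Let $Y$ be a primitive of $-3mc_s^2$, and let $m_*$ be the maximum of $m$ on the window.

\medskip\noindent\textbf{Result 2.} \emph{Under the conditions (\ref{eq:bg}),}
\begin{equation}\label{eq:eta}
\frac{\sqrt{{\rm Var}\,Y}}{m_*}\le\eta\equiv\frac{9C}{\sqrt2\,L}\,\mathcal H^2\sigma,\qquad
C=\left(1+\frac{3L}{2\pi}\right)^2+\frac{3L^2}{\pi^2}.
\end{equation}

For the proof, take $\phi=\sqrt H\chi$, where $\chi$ vanishes at both ends of the window and outside it. Wirtinger's inequality $\int\chi^2\le(L/\pi)^2\int\chi'^2$ gives
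\begin{equation}
Q(\phi,\phi)=\int a^2H^2m\left[\Big(\chi'+\frac{H'}{2H}\chi\Big)^2+\frac32\Omega\chi^2\right]\le C\mathcal H^2m_*\int\chi'^2 .
\end{equation}
Give the functions $\chi$ the squared norm $\int\chi'^2$. The map $A:\chi\mapsto\phi$ then has $\|A\|^2\le C\mathcal H^2m_*$. Since $\sigma$ is the Hilbert--Schmidt norm of $K$, the operator $\tilde K=A^*KA$ satisfies
\begin{equation}\label{eq:up}
\|\tilde K\|_{HS}\le C\mathcal H^2m_*\sigma .
\end{equation}

The quadratic form of $\tilde K$ is $\int W\phi^2=-\frac13\int Y'\chi^2$. The Green function of the new norm is $\Gamma(s,t)=s(L-t)/L$ for $s\le t$, extended symmetrically. For $s\le t$ it obeys
\begin{equation}
\Gamma(s,t)^2=\frac4L\int_0^sdu\int_t^Ldv\,\Gamma(u,v).
\end{equation}
Exchanging the order of integration, we find
\begin{equation}\label{eq:var}
\|\tilde K\|_{HS}^2=\frac19\iint\Gamma(s,t)^2\,Y'(s)Y'(t)\,ds\,dt=\frac{2}{9L}\iint\Gamma(u,v)\,[Y(u)-Y(v)]^2\,du\,dv .
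\end{equation}

The last form can be diagonalized, as in \cite{AD}. For $j\ge1$, let $\ell_j(s)$ be the derivative of the $j$th Legendre polynomial, evaluated at $2s/L-1$. These functions form a complete orthogonal system for the weight $s(L-s)$, and $\ell_1=1$. Legendre's equation gives $[s(L-s)\ell_j]''=-j(j+1)\ell_j$, so
\begin{equation}
\int_0^L\Gamma(s,t)\ell_j(t)\,dt=\frac{s(L-s)}{j(j+1)}\,\ell_j(s).
\end{equation}
Subtract from $Y$ its mean, so that only $j\ge2$ contribute. Then $\iint\Gamma(u,v)Y(u)Y(v)\le\frac16\int s(L-s)Y^2$, and
\begin{equation}
\iint\Gamma(u,v)\,[Y(u)-Y(v)]^2\ge\left(1-\frac13\right)\int s(L-s)Y^2\,ds=\frac{L^3}{9}{\rm Var}\,Y .
\end{equation}
Thus $\|\tilde K\|_{HS}^2\ge2L^2\,{\rm Var}\,Y/81$. Together with Eq.~(\ref{eq:up}), this proves Eq.~(\ref{eq:eta}).

\subsection{Model with arbitrary barotropic $\omega_{dm}(z)$}

For a barotropic fluid, Eq.~(\ref{eq:baro}) allows us to take $Y=m=\mu$. Result 2 becomes
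\begin{equation}\label{eq:mu}
\sqrt{{\rm Var}\,\mu}\le\eta\,\mu_*,\qquad\mu_*=\max\mu .
\end{equation}
In particular, exactly scale-independent growth makes $\mu$ constant. The fluid is then dust plus a cosmological constant.

That constant is unobservable, since moving it between dark matter and dark energy changes none of the equations \cite{Kunz,AC}. The quantity that can be bounded is therefore
\begin{equation}
\hat\omega=\frac{P-P_\Lambda}{\rho+P},
\end{equation}
for a suitable constant $P_\Lambda$. It equals $\omega_{dm}/(1+\omega_{dm})$ after the vacuum term of pressure $P_\Lambda$ has been assigned to dark energy.

\medskip\noindent\textbf{Result 3.} \emph{Assume in addition that $|c_s^2|\le1$, $L\ge1$ and $L\eta\le10^{-3}$. Let $J=[L/6,5L/6]$. Then $\mu\ge0.85\mu_*$ on the whole window, and there is a constant $P_\Lambda$ such that}
\begin{equation}\label{eq:w}
\hat\omega_{\rm rms}\equiv\left(\frac1{|J|}\int_J\hat\omega^2\,ds\right)^{1/2}\le1.6\,\eta .
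\end{equation}

We first bound $\mu$ from below. Let $\bar\mu$ be its mean and put $\nu=\mu-\bar\mu$. Let $d=\max|\nu|/\mu_*\le1$ be attained at $s_*$. By reflection we may assume $s_*\le L/2$. Since $|\mu'|\le3\mu_*$, at $s=s_*+u$ with $0\le u\le d/4$ we have $|\nu|\ge\mu_*(d-3u)$. At these points also $s(L-s)\ge u(L-u)\ge3uL/4$. Equation~(\ref{eq:mu}) then implies
\begin{equation}
\eta^2\ge\frac{9}{2L^2}\int_0^{d/4}u(d-3u)^2\,du=\frac{81\,d^4}{2048\,L^2}.
\end{equation}
Hence $d<0.071$, and $\mu\ge(1-2d)\mu_*>0.85\mu_*$.

Next, define
\begin{equation}
\Pi=a^3(P-P_\Lambda),\qquad E=a^3(\rho+P_\Lambda)-\bar\mu ,
\end{equation}
and choose $P_\Lambda$ so that $E=0$ at the late end of $J$. We have $\Pi+E=\nu$, and energy conservation gives $E'=-3\Pi$. Therefore
\begin{equation}\label{eq:hardy}
\int_J\nu^2=\int_J\Pi^2+\int_JE^2+\frac13E(L/6)^2\ \ge\ \int_J\Pi^2 .
\end{equation}
The probability density is at least $5/(6L)$ on $J$, so $|J|^{-1}\int_J\nu^2\le\frac95{\rm Var}\,\mu$. Since $\hat\omega=\Pi/\mu$ and $\sqrt{9/5}/0.85<1.6$, Eq.~(\ref{eq:w}) follows. By Eq.~(\ref{eq:hardy}), the same bound holds for $E/\mu$, the fractional departure of the density from dust plus a constant.

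\subsection{Model with baryons}\label{sec:bar}

Baryons make the gravitational source scale dependent, and so do massive neutrinos and clustering dark energy. To include them, define $\Omega_k(N)$ by
\begin{equation}
k^2\Psi=-\frac32(aH)^2\,\Omega_k\,\frac{\delta\rho}{\rho+P}.
\end{equation}
Equation~(\ref{eq:SL}) then holds with $q_k=\frac32\Omega_kp$. The initial growth rate $f_k$ may also depend on $k$. Fix $0<r\le1$, a function $\Omega_+(N)\ge0$ and a number $f_+\ge0$, and now take $k_1^2=r(k_0^2+k_2^2)/2$.

\medskip\noindent\textbf{Result 4.} \emph{At $k_0$ and $k_2$, suppose that $\delta>0$ and $\Omega_k\le\Omega_+$ on $[N_i,N_0]$, and that $f_k\le f_+$. At $k_1$, suppose that $\Omega_k\ge r\Omega_+$ and $f_k\ge rf_+$. Let $T_j$ be the growth factor at $k_j$. Then Eq.~(\ref{eq:R}) implies Eq.~(\ref{eq:main}), with $\sigma$ computed from $\Omega_+$ and $f_+$, and with $R$ replaced by}
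\begin{equation}\label{eq:Reff}
R_{\rm eff}=R\,T_1^{\,2/r-2}.
\end{equation}
\emph{Results 2 and 3 hold for this $\sigma$ if $\Omega_+\le2$ on the window.}
\medskip

The proof uses Sturm's comparison. Suppose that $u>0$, $u(N_i)=1$, and that $y=u'/u$ satisfies
\begin{equation}\label{eq:ric}
(py)'+py^2\le U,\qquad y(N_i)\le f .
\end{equation}
Let $(p\delta')'=U\delta$ with $\delta(N_i)=1$ and $\delta'(N_i)=f$. The Wronskian $p(\delta'u-\delta u')$ starts non-negative and does not decrease while $\delta>0$. Hence $\delta\ge u$ throughout.

Let $\delta_+(N;\lambda)$ and $T_+(\lambda)$ be the solution and growth factor for $q_+=\frac32\Omega_+p$ and $f_+$. Put $\lambda_j=k_j^2$ and $\lambda_m=(\lambda_0+\lambda_2)/2$. We apply the comparison three times.
\begin{enumerate}
\item Take $u$ to be the true mode at $k_0$ or $k_2$. This gives $T_+(\lambda_0)\ge T_0$ and $T_+(\lambda_2)\ge T_2$.
\item Take $u$ to be a weighted geometric mean of those two modes. Because $y^2$ is convex, Eq.~(\ref{eq:ric}) holds with $U=q_+-\lambda W$ at the corresponding weighted mean $\lambda$. So $\delta_+>0$ for every $\lambda\in[\lambda_0,\lambda_2]$.
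\item Take $u=\delta_+(N;\lambda_m)^r$. Because $r^2\le r$, we have $(py)'+py^2\le r(q_+-\lambda_mW)\le q_{k_1}-\lambda_1W$. So $T_+(\lambda_m)^r\le T_1$.
\end{enumerate}
Together these give
\begin{equation}
\frac{T_+(\lambda_m)^2}{T_+(\lambda_0)T_+(\lambda_2)}\le\frac{T_1^{2/r}}{T_0T_2}\le R_{\rm eff}.
\end{equation}
Applying Result 1 to $T_+$ completes the proof.

For baryons, $\Omega_k=\Omega\,[1+\beta\rho_b/(\rho+P)]$, where $\beta$ is the ratio of the baryon contrast to $\delta\rho/(\rho+P)$. With $\rho_b/(\rho+P)\le0.19$ and $0.7\le\beta\le1.3$, one can take $r=0.9$, provided that the initial growth rates agree within $10\%$.

\subsection{Constraints}

We take $k_0=0.014\,{\rm Mpc}^{-1}$ and $k_2=0.14\,{\rm Mpc}^{-1}$. For $h=0.7$ this is the range $0.02$--$0.2\,h\,{\rm Mpc}^{-1}$ used in current analyses of DESI clustering \cite{Belsunce}. The spectrum is observed at $z=0.2$. The initial spectrum is taken to have the standard shape at $z_i=30$, as is appropriate for a late-time deviation.

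The window is $0.2\le z\le2.4$, so $L=1.04$, $C=2.57$, and $J$ corresponds to $0.43\le z\le1.86$. We set $\mathcal H=75$ km s$^{-1}$ Mpc$^{-1}$. For comparison, the ten BAO points used in \cite{KE} give $aH$ between $54$ and $68$ in these units. Equation~(\ref{eq:eta}) becomes
\begin{equation}
\eta=5.02\times10^{-5}\,\sigma k_2^2 .
\end{equation}

It remains to choose $R$. The 2dF survey already found a cold dark matter shape to within about $20\%$ over this range \cite{Percival}, and a band of $\pm20\%$ gives $R=1.5$. We use $R=2$ as the baseline, to leave room for the choice of reference shape, bias and nonlinearity. We also show $R=1.25$. With baryons we use $r=0.9$ and $T_1\le33$, whereas $\Lambda$CDM gives $T_1\lesssim26$. Then $R_{\rm eff}\le2.175R$. The results are listed in Table~\ref{tab:res}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Model & $R$ & $x_R$ & $\sigma k_2^2$ & $\eta$ & $\hat\omega_{\rm rms}$\\
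\hline
One matter fluid & $1.25$ & $2.62$ & $1.67$ & $8.4\times10^{-5}$ & $1.4\times10^{-4}$\\
One matter fluid & $2$ & $5.83$ & $5.13$ & $2.6\times10^{-4}$ & $4.2\times10^{-4}$\\
\hline
With baryons & $1.25$ & $8.77$ & $8.52$ & $4.3\times10^{-4}$ & $6.9\times10^{-4}$\\
With baryons & $2$ & $15.4$ & $17.0$ & $8.6\times10^{-4}$ & $1.4\times10^{-3}$\\
\hline
\end{tabular}
\caption{Upper bounds from Eqs.~(\ref{eq:main}), (\ref{eq:eta}) and (\ref{eq:w}). In the lower rows, $x_R$ is evaluated at $R_{\rm eff}$. The last column applies to every barotropic $\omega_{dm}(z)$ with $|c_s^2|\le1$. The entries are worst-case consequences of the stated tolerances and are not confidence limits.}
\label{tab:res}
\end{table}

For the two-component model of \cite{KE}, the baseline limit on a free function is about $25$ times smaller than the smallest error quoted there for the single parameter $\omega_0$. With baryons it is about $8$ times smaller.

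The fitted models can also be tested directly. For a barotropic fluid,
\begin{equation}
c_s^2=\omega_{dm}+\frac{1+z}{3(1+\omega_{dm})}\frac{d\omega_{dm}}{dz}.
\end{equation}
All the central values in \cite{KE} have $\omega_0\le-0.022$ and $\omega_1\le0$, and they give $-1<c_s^2\le-0.022$ on the window. Now if $c_s^2\le-\gamma<0$ there, Result 3 gives $\mu'\ge2.55\,\gamma\mu_*$. Since ${\rm Var}\,s=L^2/20$, Eq.~(\ref{eq:mu}) requires $\gamma\le1.7\eta<1.5\times10^{-3}$. None of these fits can therefore describe a barotropic fluid that meets any row of Table~\ref{tab:res}.

\section{Discussion}\label{sec:dis}

We have shown that the linear power spectrum at one epoch controls the whole history of the dark matter sound speed, with no parametrization, no sign condition and no model of smooth dark energy. The three-scale inequality (\ref{eq:main}) is sharp. For barotropic dark matter it bounds the departure of $\omega_{dm}(z)$ from zero, apart from an unobservable vacuum term. Cancellation between epochs therefore cannot rescue a percent-level equation of state. By Eq.~(\ref{eq:hardy}), the density is held equally close to that of dust plus a constant. Over the same redshifts it cannot change the shape of $H(z)$ at the level relevant to the $H_0$ tension.

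The result has four limitations.
\begin{enumerate}
\item The limit on $\omega_{dm}$ requires a barotropic fluid. Reference \cite{KE} specifies only the background, and its models could instead be completed with a non-adiabatic pressure. Results 1, 2 and 4 still constrain $c_s^2$ in that case. If $c_s^2=0$, as in \cite{JS,Kopp}, they say nothing about $\omega_{dm}$.
\item For a constant sound speed, the limits of \cite{Muller,KNS} remain numerically stronger. The gain here is that arbitrary histories of either sign are covered.
\item Table~\ref{tab:res} follows from a pointwise tolerance on the linear spectrum, including the absence of zeros. We have not performed a likelihood analysis, which would have to treat band averaging and nonlinear evolution.
\item The limit with baryons assumes that they have roughly followed the dark matter since the initial epoch.
\end{enumerate}

The natural next step is to measure the single ratio in Eq.~(\ref{eq:R}) from survey data. As that ratio approaches unity, the bound falls like $\sqrt{R-1}$. It also falls like $k_2^{-2}$ as smaller linear scales become usable.

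\end{document}
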